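\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,geometry,enumitem}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\chia}{\chi_{\mathrm a}}
\DeclareMathOperator{\cod}{codeg}

\title{Acyclic colourings of graphs with few octahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alon, McDiarmid and Reed proved that the largest acyclic chromatic number of a graph with maximum degree~$\Delta$ is $O(\Delta^{4/3})$ and $\Omega(\Delta^{4/3}/(\log\Delta)^{1/3})$. We show that their lower bound is the correct order for graphs in which every edge lies in at most $\Delta^{5/6-\eps}$ triangles, and also for graphs in which every $4$-cycle has at most $\Delta^{2/3-\eps}$ common neighbours. More generally, saving a factor~$h$ in a trivial count of octahedra saves a factor of order $(\log h)^{1/3}$ in the number of colours. The problem for arbitrary graphs is not settled here. The proof analyses a random greedy colouring in which conflicts between monochromatic pairs are regularised by martingales.
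\end{abstract}

\maketitle

\section{Introduction}

In 1973, Gr\"unbaum~\cite{G} introduced acyclic colourings. A proper vertex colouring of a graph~$G$ is \emph{acyclic} if no cycle receives only two colours, and the \emph{acyclic chromatic number} $\chia(G)$ is the least number of colours in such a colouring. If $G$ has maximum degree~$\Delta$, then $\Delta^2+1$ colours suffice, and in 1976 Erd\H{o}s conjectured that $o(\Delta^2)$ colours do. Alon, McDiarmid and Reed~\cite{AMR} confirmed this in 1991. They showed that the maximum $A(\Delta)$ of $\chia(G)$ over all such graphs satisfies
\begin{equation}\label{eq:AMR}
c\,\frac{\Delta^{4/3}}{(\log\Delta)^{1/3}}\le A(\Delta)\le C\Delta^{4/3}
\end{equation}
for absolute constants $c,C>0$.

The constant in the upper bound has since been lowered several times, and Gon\c{c}alves, Montassier and Pinlou~\cite{GMP} obtained $3/2+o(1)$. Better bounds hold when codegrees are small. If any two vertices have at most $\gamma\ge1$ common neighbours, then $\chia(G)=O(\sqrt\gamma\,\Delta)$~\cite{AMR}; see Chuet, Cohen and Pirot~\cite{CCP} for further results on excluded subgraphs. However, this gains nothing over~\eqref{eq:AMR} once $\gamma\ge\Delta^{2/3}$, and the random graphs that give the lower bound in~\eqref{eq:AMR} have codegrees slightly larger than that.

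In this paper, we close the gap in~\eqref{eq:AMR} for two large classes of graphs. Both contain these random graphs, and both permit cliques of polynomial size and codegrees as large as~$\Delta$.

\begin{theorem}\label{thm:simple}
For all $\eps\in(0,1/6)$, there exists $C$ such that the following holds for all $\Delta\ge2$. Suppose $G$ has maximum degree at most~$\Delta$ and satisfies one of the following conditions.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every edge lies in at most $\Delta^{5/6-\eps}$ triangles.
\item The four vertices of every $4$-cycle have at most $\Delta^{2/3-\eps}$ common neighbours.
\end{enumerate}
Then $\chia(G)\le C\Delta^{4/3}/(\log\Delta)^{1/3}$. In both cases, this is best possible up to the value of~$C$.
\end{theorem}

The two cases come from one statement. An \emph{octahedron} in~$G$ is a (not necessarily induced) copy of $K_{2,2,2}$, and its three parts are its \emph{diagonals}. Likewise, the diagonals of a $4$-cycle are its two pairs of opposite vertices. We call an octahedron or a $4$-cycle \emph{$\Lambda$-thin} if each of its diagonals has at most $\Lambda$ common neighbours.

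\begin{theorem}\label{thm:main}
There exists $C$ such that the following holds for all $2\le h\le\Delta$. Let $\Lambda:=\Delta^{2/3}(\log h)^{1/3}$. Suppose $G$ has maximum degree at most~$\Delta$ and every vertex lies in at most $\Delta^4/h$ octahedra that are $\Lambda$-thin. Then $\chia(G)\le C\Delta^{4/3}/(\log h)^{1/3}$.
\end{theorem}

In any graph of maximum degree~$\Delta$, a vertex lies in at most $\Delta^2\Lambda^3=\Delta^4\log h$ such octahedra. Thus Theorem~\ref{thm:main} is an analogue of the theorem of Alon, Krivelevich and Sudakov~\cite{AKS}, which converts a saving in the number of triangles into a logarithmic saving in the chromatic number. We stress that our results fall short of determining the order of $A(\Delta)$ itself, since we are not able to remove the assumption on octahedra.

\subsection{Proof overview}
The main difficulty lies in the $4$-cycles. Say that two pairs of vertices \emph{conflict} if they are the diagonals of a $4$-cycle. We need a colouring in which no two conflicting pairs are both monochromatic. Logarithmic savings in such problems usually come from general results on sparse hypergraphs~\cite{DP,FM}; see~\cite{C} for an application to frugal colourings. These results require that fixing two colours has little effect. This fails here: once a pair with about $\Delta^{2/3}$ common neighbours is monochromatic, all these neighbours need distinct colours, which is unlikely in a random colouring.

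Our colouring is a product of two colourings. The first comes from the local lemma and leaves a sparse system of conflicts. As in~\cite{AMR}, pairs of very large codegree are treated separately, and as in~\cite{AKS}, the random splitting removes triangles, in our case from the conflict graph.

The second colouring is a random greedy process that treats the classes of the first colouring one after another. When it reaches a class, earlier choices have made some pairs in this class unusable. We discard further pairs so that the surviving pairs are \emph{exactly} independent, with probabilities fixed in advance. This is a version of the equalising coin flips of the semi-random method (see~\cite{MR}). The class can then be coloured as if it were a random graph.

To make this possible, the total risk that a surviving pair has faced must be bounded. Following Johansson~\cite{J}, we give each pair a martingale weight and use that, in the absence of triangles, the product of the weights of two conflicting pairs is again a martingale. The total weight around a pair need not be concentrated. We therefore multiply by a factor which vanishes when this total is too large, and which costs only a small part of the survival probability.

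\subsection{Applications}\label{sec:applications}
We first deduce the upper bound in Theorem~\ref{thm:simple}. We may assume that $\Delta$ is large, and we apply Theorem~\ref{thm:main} with $h=\Delta^\eps$. Consider the $\Lambda$-thin octahedra with diagonals $uu'$, $xx'$, $zz'$, where $u$ is fixed. In case~(i), choosing $x$, then $z,z'$, and then $u',x'$ shows that there are at most $\Delta\cdot\Delta^{5/3-2\eps}\cdot\Lambda^2$ of them. In case~(ii), choosing $x,x'$, then $u'$, and then $z,z'$ gives the bound $\Delta^2\cdot\Lambda\cdot\Delta^{4/3-2\eps}$. Both bounds are at most $\Delta^4/h$.

Using the second count in Theorem~\ref{thm:exempt} below, we obtain a statement about all graphs.

\begin{corollary}\label{cor:all}
For all $\eps\in(0,1/6)$, every graph of maximum degree $\Delta\ge2$ has a proper colouring with $O_\eps(\Delta^{4/3}/(\log\Delta)^{1/3})$ colours in which every two-coloured cycle is a $4$-cycle whose vertices have more than $\Delta^{2/3-\eps}$ common neighbours.
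\end{corollary}

\subsection{Optimality of the bound}
We recall the example from~\cite{AMR}. Let $G$ be the binomial random graph on $n$ vertices with $p=3(\log n/n)^{1/4}$. A colouring with at most $n/2$ colours has at least $n/4$ disjoint monochromatic pairs. If it is acyclic, then no two of these pairs are completely joined. For large~$n$, this has probability at most $\exp(-p^4n^2/33)\le n^{-2n}$. Hence $\chia(G)>n/2$ with high probability. Also with high probability, the maximum degree is $\Delta=(1+o(1))np$, any two vertices have at most $2np^2=\Delta^{2/3+o(1)}$ common neighbours, and any four have $O(\log n)$. So $G$ satisfies both conditions of Theorem~\ref{thm:simple}, and $n=\Theta(\Delta^{4/3}/(\log\Delta)^{1/3})$.

\section{Notation and tools}

All graphs are finite and all logarithms are natural. We write $[n]:=\{1,\dots,n\}$, we abbreviate $\{u,v\}$ to $uv$, and $\cod(uv)$ is the number of common neighbours of $u$ and~$v$ in~$G$.

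\begin{lemma}[Local lemma, see~\cite{AS}]\label{lem:LLL}
Consider finitely many events~$E$, each determined by a nonempty set $V(E)$ of variables from a finite independent family. With positive probability none of them occurs, provided that one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each event has probability at most~$p$ and shares variables with at most $D\ge1$ others, where $4pD\le1$.
\item For each variable~$v$, we have $\sum_{E\colon v\in V(E)}2^{|V(E)|}\bP[E]\le1/2$.
\end{enumerate}
\end{lemma}

Part~(ii) is the general local lemma with $x_E=2^{|V(E)|}\bP[E]$, since the product of $1-x_{E'}$ over all $E'$ that share a variable with~$E$ is at least $2^{-|V(E)|}$. We call $x_E$ the \emph{charge} of~$E$.

\begin{lemma}\label{lem:sum}
Suppose $X_1,\dots,X_m$ take values in $[0,b]$ and are adapted to a filtration $\cF_0,\dots,\cF_m$. Then, for all $t>0$, with probability at least $1-\exp(-t/b)$ we have
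\[
\sum_iX_i\le2\sum_i\bE[X_i\mid\cF_{i-1}]+t.
\]
\end{lemma}
\begin{proof}
As $\exp(x)\le1+2x$ on $[0,1]$, the process $\exp\bigl(\sum_{i\le j}(X_i-2\bE[X_i\mid\cF_{i-1}])/b\bigr)$ is a supermartingale. Now apply Markov's inequality.
\end{proof}

\begin{lemma}[McDiarmid's inequality~\cite{M}]\label{lem:mcd}
Suppose $Y$ is a function of independent random variables, and changing the $i$-th variable changes $Y$ by at most~$c_i$. Then, for all $t>0$, each of the events $Y\ge\bE Y+t$ and $Y\le\bE Y-t$ has probability at most $\exp(-2t^2/\sum_ic_i^2)$.
\end{lemma}

\section{Variations and extensions of the main theorem}\label{sec:variations}

We prove the following extension of Theorem~\ref{thm:main}, in which some $4$-cycles may be exempted. An \emph{equator} of an octahedron is a $4$-cycle spanned by two of its diagonals.

\begin{theorem}\label{thm:exempt}
There exists $C$ such that the following holds for all $2\le h\le\Delta$. Let $\Lambda:=\Delta^{2/3}(\log h)^{1/3}$, let $G$ have maximum degree at most~$\Delta$, and let $\cE$ be a set of $4$-cycles in~$G$. Suppose every vertex lies in at most $\Delta^4/h$ octahedra that are $\Lambda$-thin and have no equator in~$\cE$. Then $G$ has a proper colouring with at most $C\Delta^{4/3}/(\log h)^{1/3}$ colours in which all two-coloured cycles belong to~$\cE$.
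\end{theorem}

The core of the proof is a statement that does not refer to~$G$. Let $q$ be a positive integer, and put
\[
T:=\lceil q^{1/50}\rceil\quad\text{and}\quad\kappa:=10^{-7}\log q.
\]
A \emph{pair system} consists of the following data.
\begin{itemize}
\item A finite set of vertices, partitioned into \emph{classes}. Each class has a \emph{layer} in~$[T]$.
\item A set of \emph{pairs}, each consisting of two vertices of one class. Every pair is of exactly one of the types \emph{forbidden}, \emph{light} and \emph{medium}. Light and medium pairs are called \emph{ordinary}.
\item A graph~$\cC$ on the ordinary pairs, without isolated vertices. Its edges are called \emph{conflicts}, and they join pairs from different classes.
\end{itemize}
A conflict is \emph{at}~$u$ if one of its two pairs contains~$u$. For an ordinary pair~$e$, let $d(e)$ be its degree in~$\cC$ and let
\[
B(e):=2d(e)+\sqrt{q\,d(e)}.
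\]
The system is \emph{$q$-bounded} if the following holds, where $u$ ranges over all vertices.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} At most $q/100$ forbidden pairs contain~$u$.
\item\label{P2} The light pairs $e\ni u$ satisfy $d(e)\le\sqrt q$ and $\sum_ed(e)\le q^{1.9}$.
\item\label{P3} The medium pairs $e\ni u$ satisfy $B(e)\le\kappa q$ and $\sum_eB(e)\le\kappa q^2$.
\item\label{P4} At most $q^{1.99}$ conflicts at~$u$ have both pairs in the same layer.
\item\label{P5} The graph $\cC$ is triangle-free.
\item\label{P6} Suppose $g,g'\ni u$ are ordinary, $e$ has distance $1$ or~$2$ from~$g$ in~$\cC$, and $e'$ has distance $1$ or~$2$ from~$g'$. If $e$ and $e'$ lie in the same class, then $e=e'$ and $g=g'$.
\end{enumerate}

\begin{theorem}\label{thm:pairs}
For all sufficiently large~$q$, the vertices of every $q$-bounded pair system can be coloured with $2q$ colours so that no forbidden pair is monochromatic and no conflict consists of two monochromatic pairs.
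\end{theorem}

We prove Theorem~\ref{thm:pairs} in Sections~\ref{sec:construction}--\ref{sec:completing} and deduce Theorem~\ref{thm:exempt} in Section~\ref{sec:deduction}.

\section{Constructing the colouring}\label{sec:construction}

\subsection{The setting}
Fix a $q$-bounded pair system, where $q$ is sufficiently large. Put
\[
W:=0.001\log q\quad\text{and}\quad\rho:=2q^{-0.999}.
\]
By \ref{P1}--\ref{P3}, every vertex lies in at most $2q^{1.9}$ pairs, there are at most $q^2\log q$ conflicts at every vertex, and $d(e)\le q\log q$ for all ordinary~$e$.

We write $f\prec e$ if $f$ conflicts with~$e$ and lies in an earlier layer, and $d^-(e)$ is the number of such~$f$. Define
\[
\begin{array}{lll}
b(e):=2\rho\,d(e),&\quad x(e):=1&\quad\text{if $e$ is light},\\[2pt]
b(e):=100B(e)/q,&\quad x(e):=1-d^-(e)/B(e)&\quad\text{if $e$ is medium},
\end{array}
\]
and let $w(e):=b(e)-\log x(e)$. The pair $e$ will survive with probability $\exp(-w(e))$. Note that $x(e)\ge1/2$. For medium~$e$, we have $-\log x(e)\le2d(e)/B(e)\le2B(e)/q$, and so $w(e)\le102B(e)/q$. Thus \ref{P2} and~\ref{P3} give
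\begin{equation}\label{eq:w}
w(e)\le W\quad\text{and}\quad\sum_{e\ni u}w(e)\le\frac{Wq}{10}
\end{equation}
for all ordinary pairs~$e$ and all vertices~$u$.

Give each forbidden pair weight~$1$ and each ordinary pair~$e$ weight $w(e)$. As in~\cite{L}, assign to each vertex a \emph{round} in~$[T]$ so that the total weight of the pairs inside rounds is minimal. Since moving one vertex to another round does not decrease this total, for every~$u$,
\begin{equation}\label{eq:rounds}
\text{the pairs $uv$ with $v$ in the round of~$u$ have total weight at most }\frac{q+Wq}{T}\le q^{0.99}.
\end{equation}
Order the classes so that their layers are nondecreasing, and order the vertices in each class so that their rounds are nondecreasing.

\subsection{The algorithm}
We construct a random colouring~$c$ with colours in~$[q]$. Each step uses its own independent uniform random variable, which belongs to the pair or vertex treated in that step. Let $\cF_i$ be generated by the variables of the first $i$ steps. Each ordinary pair~$e$ carries a number $N(e)$, which we define below. The classes are processed in order, each in two stages.

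\smallskip\noindent\emph{Stage 1.} For each ordinary pair~$e$ in the class, in a step of its own, declare $e$ \emph{alive} with probability $N(e)\exp(-b(e))$ and \emph{dead} otherwise. Put $s(e):=\exp(w(e))$ if $e$ is alive and $s(e):=0$ if it is dead.

\smallskip\noindent\emph{Stage 2.} Colour the vertices~$u$ of the class in order, one per step, as follows. For $\gamma\in[q]$, let $S(u,\gamma)$ be the set of vertices~$v$ in earlier rounds such that $uv$ is ordinary and $c(v)=\gamma$. Call $\gamma$ \emph{admissible} if $\sum_{v\in S(u,\gamma)}w(uv)\le W$ and no vertex of colour~$\gamma$ in an earlier round forms a forbidden pair with~$u$. Let
\[
\omega(u,\gamma):=\prod_{v\in S(u,\gamma)}s(uv)
\]
for admissible~$\gamma$, let $\omega(u,\gamma):=0$ otherwise, and let $Z(u):=\sum_\gamma\omega(u,\gamma)$. Put $\pi(u,\gamma):=\omega(u,\gamma)/Z(u)$ if $Z(u)\ge q/2$, and $\pi(u,\gamma):=1/q$ otherwise. Choose $c(u)$ according to $\pi(u,\cdot)$.

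\smallskip
As $\omega(u,\gamma)\le\exp(W)=q^{0.001}$, we always have
\begin{equation}\label{eq:pi}
\pi(u,\gamma)\le\rho\quad\text{and}\quad\pi(u,\gamma)\le\frac{2\omega(u,\gamma)+1}{q}.
\end{equation}
For an ordinary pair $f=yz$, where $y$ is coloured before~$z$, let $\pi(f):=\pi(z,c(y))$. This is the conditional probability that $f$ becomes monochromatic in the step that colours~$z$.

It remains to define $N(e)$. By~\ref{P6}, the pairs $f\prec e$ lie in distinct classes. List them as $f_1,f_2,\dots$ in the order of their classes. We say that $f_j$ is \emph{counted} for~$e$ if
\[
\sum_{i\le j}-\log(1-\pi(f_i))\le b(e).
\]
Whether this holds is known before the second vertex of~$f_j$ is coloured. Initially, let $M(e):=1$. In the step that colours the second vertex of a counted pair~$f$, multiply $M(e)$ by~$0$ if $f$ becomes monochromatic, and by $1/(1-\pi(f))$ if it does not. Then $M(e)$ is a martingale with $0\le M(e)\le\exp(b(e))$. At all times, let
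\[
L(e):=\sum_{f\prec e}M(f)\quad\text{and}\quad
X(e):=\begin{cases}M(e)&\text{if $e$ is light},\\ M(e)\max\{0,1-L(e)/B(e)\}&\text{if $e$ is medium}.\end{cases}
\]
We use a subscript~$i$ for the value after step~$i$. Let $N_0(e):=X_0(e)=x(e)$ and
\[
N_i(e):=N_{i-1}(e)\,\frac{X_i(e)}{\bE[X_i(e)\mid\cF_{i-1}]},
\]
where $N_i(e):=0$ if $N_{i-1}(e)=0$. These four quantities reach their final values before the layer of~$e$ is processed. Without a subscript, we refer to the final values from now on. Lemma~\ref{lem:martingale} below, whose proof proceeds step by step, shows that the algorithm is well defined.

\section{Tracking key random variables}\label{sec:tracking}

\subsection{Independence within a class}

\begin{lemma}\label{lem:martingale}
For every ordinary pair~$e$, the process $N_i(e)$ is a martingale, and $0\le N_i(e)\le X_i(e)\le M_i(e)\le\exp(b(e))$ for all~$i$.
\end{lemma}
\begin{proof}
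We claim that no step can affect both $M_i(e)$ and $L_i(e)$. Otherwise, the vertex coloured in this step lies in a pair $f'\prec e$ and in a pair~$g$ with $g\prec f\prec e$ for some~$f$. By~\ref{P6}, we have $g=f'$. Then $e,f,g$ form a triangle in~$\cC$, contrary to~\ref{P5}.

Both $M_i(e)$ and $L_i(e)$ are martingales, and $\max\{0,1-L/B(e)\}$ is a convex function of~$L$. So the claim implies that $\bE[X_i(e)\mid\cF_{i-1}]\ge X_{i-1}(e)$. By induction, the denominator in the definition of $N_i(e)$ is at least $N_{i-1}(e)$, and hence $N_i(e)\le X_i(e)$. The remaining assertions are immediate from the definitions.
\end{proof}

\begin{lemma}\label{lem:independent}
The ordinary pairs~$e$ in any one class are alive independently, with probabilities $\exp(-w(e))$. In particular, $\bE[s(e)]=1$.
\end{lemma}
\begin{proof}
Let $E$ be a set of ordinary pairs in one class. A step can affect $N_i(e)$ only if it colours a vertex of a pair at distance $1$ or~$2$ from~$e$. By~\ref{P6}, for each step there is at most one such $e\in E$. Hence $\prod_{e\in E}N_i(e)$ is a martingale, and all pairs in~$E$ are alive with probability
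\[
\bE\Bigl[\prod_{e\in E}N(e)\exp(-b(e))\Bigr]=\prod_{e\in E}x(e)\exp(-b(e))=\prod_{e\in E}\exp(-w(e)).
\]
As $E$ was arbitrary, the lemma follows.
\end{proof}

Let $\mathbf s$ denote the vector of the values $s(e)$ in a given class. The colouring of this class is a function of~$\mathbf s$ and of the uniform variables of its vertices, and these variables are independent of~$\mathbf s$. So the next two lemmas concern a single class with independent inputs.

\begin{lemma}\label{lem:Z}
For every vertex~$u$, we have $\bP[Z(u)<q/2]\le\exp(-\sqrt q)$.
\end{lemma}
\begin{proof}
Condition on the colours in the earlier rounds of the class of~$u$. They do not depend on the coordinates $s(uv)$ of~$\mathbf s$. By \ref{P1} and~\eqref{eq:w}, at least $4q/5$ colours are admissible. The sets $S(u,\gamma)$ are disjoint, so for admissible~$\gamma$ the variables $\omega(u,\gamma)$ are independent, have mean~$1$ and lie in $[0,q^{0.001}]$. Now apply Lemma~\ref{lem:mcd}.
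\end{proof}

We call an ordinary pair~$f$ \emph{regular} if $\bE[\pi(f)\mid\mathbf s]\le(4s(f)+5)/q$, where $\mathbf s$ belongs to the class of~$f$.

\begin{lemma}\label{lem:regular}
Every ordinary pair is regular with probability at least $1-\exp(-q^{0.09})$.
\end{lemma}
\begin{proof}
Let $f=yz$, where $y$ is coloured before~$z$. Let $I$ be the set of vertices $v\ne y$ in earlier rounds than~$z$ for which $zv$ is ordinary. Fix all coordinates of~$\mathbf s$ except the $s(zv)$ with $v\in I$. The colours on $I\cup\{y\}$ do not depend on the unfixed coordinates, and so neither does the distribution of
\[
S:=\{v\in I\colon c(v)=c(y)\}.
\]
By~\eqref{eq:pi}, each $v\in I$ belongs to~$S$ with probability at most~$\rho$. Let $Y:=\prod_{v\in S}s(zv)$ if $\sum_{v\in S}w(zv)\le W$, and $Y:=0$ otherwise. Then
\[
0\le Y\le q^{0.001}\quad\text{and}\quad\omega(z,c(y))\le(1+s(f))Y.
\]
Consider $\bE[Y\mid\mathbf s]$ as a function of the at most $2q^{1.9}$ independent unfixed coordinates. Its mean is at most~$1$, and changing one coordinate changes it by at most $\rho q^{0.001}=2q^{-0.998}$. By Lemma~\ref{lem:mcd}, it exceeds~$2$ with probability at most $\exp(-q^{0.096}/4)$. If it is at most~$2$, then $f$ is regular by~\eqref{eq:pi}.
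\end{proof}

\subsection{The total risk of a pair}
We say that an ordinary pair~$e$ \emph{overflows} if $X(e)>0$ and some $f\prec e$ is not counted for~$e$. An alive pair has $M(e)\ge X(e)\ge N(e)>0$. Therefore
\begin{equation}\label{eq:safe}
\text{if $e$ is alive and does not overflow, then no pair $f\prec e$ is monochromatic.}
\end{equation}

\begin{lemma}\label{lem:overflow}
Every ordinary pair overflows with probability at most $q^2\exp(-q^{0.09})$.
\end{lemma}
\begin{proof}
We have $-\log(1-\pi(f))\le2\pi(f)\le2\rho$, so light pairs never overflow. Let $e$ be medium. All sums below range over the pairs $f\prec e$.

Given the history before the step that decides whether $f$ is alive, $s(f)$ has mean $N(f)/x(f)\le2M(f)$. Also $s(f)\le q^{0.001}$. By Lemma~\ref{lem:sum}, with probability at least $1-\exp(-q^{0.4})$,
\[
\sum s(f)\le4L(e)+\sqrt q.
\]
The pairs~$f$ lie in distinct classes. Given the history before Stage~2 of the class of~$f$, the variable $\pi(f)\le\rho$ has mean $\bE[\pi(f)\mid\mathbf s]$. By Lemmas~\ref{lem:sum} and~\ref{lem:regular}, with probability at least $1-\exp(-q^{0.4})-d(e)\exp(-q^{0.09})$,
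\[
\sum\pi(f)\le2\sum\frac{4s(f)+5}{q}+\frac1{\sqrt q}.
\]
Suppose that both inequalities hold and that $X(e)>0$. Then $L(e)<B(e)$. Since $d(e)\le B(e)/2$ and $\sqrt q\le B(e)$, we obtain
\[
\sum\pi(f)\le\frac{32L(e)+10d(e)+9\sqrt q}{q}\le\frac{46B(e)}{q}\le\frac{b(e)}2.
\]
Hence every $f\prec e$ is counted.
\end{proof}

\section{Completing the colouring}\label{sec:completing}

The algorithm ignores pairs inside a round and conflicts inside a layer. We repair these by recolouring a few vertices. Call a pair \emph{suspect} if
\begin{itemize}
\item it is forbidden or dead, and its vertices lie in the same round; or
\item it conflicts with a monochromatic pair in an earlier class of the same layer.
\end{itemize}
The suspect pairs of a class are known before its Stage~2 begins. Let $U$ be the set of all vertices that are the later vertex of a monochromatic suspect pair. Call a pair \emph{blocked} if it is forbidden or conflicts with a pair that is monochromatic under~$c$.

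\begin{lemma}\label{lem:U}
For every vertex~$u$, the following holds with probability at least $1-\exp(-q^{0.3})$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The sum of $d(uv)$ over all ordinary pairs $uv$ with $v\in U$ is at most $q^{1.994}$.
\item There are at most $2q^{0.996}$ blocked pairs $uv$ with $v\in U$.
\end{enumerate}
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:sum} at most $q^2$ times, each time with failure probability at most $\exp(-q^{0.4})$, and we assume that all the resulting inequalities hold. By~\ref{P6}, for any vertex~$v$, the conflicts at~$v$ have their other pairs in distinct classes. So these pairs are completed in distinct steps, and each becomes monochromatic with conditional probability at most~$\rho$.

Let $v$ form a pair with~$u$. An ordinary pair~$e$ is dead with probability at most $w(e)$. So by \eqref{eq:rounds}, Lemma~\ref{lem:independent} and~\ref{P4}, the number of suspect pairs containing~$v$ is at most
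\[
(2q^{0.99}+\sqrt q)+(2\rho q^{1.99}+\sqrt q)\le q^{0.992}.
\]
Hence, in the step that colours~$v$, the conditional probability that $v$ enters~$U$ is at most $p:=\rho q^{0.992}=2q^{-0.007}$. It follows that the sum in~(i) is at most $2pq^2\log q+q^{3/2}\le q^{1.994}$.

For~(ii), first consider the pairs $uv$ that are forbidden or conflict with a monochromatic pair in an earlier class. They are known before the class of~$u$ is processed, and there are at most $q+2\rho q^2\log q+\sqrt q\le q^{1.002}$ of them. So at most $2pq^{1.002}+\sqrt q\le q^{0.996}$ of them have $v\in U$. Next consider the conflicts between a pair $uv$ with $v\in U$ and a pair~$f$ in a later class. They are known once the class of~$u$ is processed. By~(i), the pair $f$ becomes monochromatic in at most $2\rho q^{1.994}+\sqrt q\le q^{0.996}$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Let $\cB(u)$ be the event that $Z(u)<q/2$, or some pair containing~$u$ overflows, or the conclusion of Lemma~\ref{lem:U} fails for~$u$. By Lemmas~\ref{lem:Z}, \ref{lem:overflow} and~\ref{lem:U}, we have $\bP[\cB(u)]\le\exp(-q^{0.08})$.

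Join two vertices if they form a pair or lie in two conflicting pairs. This graph has maximum degree at most~$q^3$, and we measure distances in it. Call $(\pi(u,\cdot),c(u))$ the \emph{state} of~$u$. For $e\ni u$, the whole evolution of $M_i(e)$, $L_i(e)$, $X_i(e)$ and $N_i(e)$ is determined by the states of the vertices in earlier layers within distance~$2$ of~$u$, and so is the set of counted pairs. Thus the state of~$u$ is determined by these states, by the colours of its neighbours in earlier rounds of its own class, and by the uniform variables of~$u$ and of the pairs containing~$u$. There are only $T^2$ combinations of a layer and a round. By induction, the state of~$u$ depends only on variables of vertices within distance $2T^2$ of~$u$ and of pairs containing such vertices. The same is true for $\cB(u)$ with $2T^2+3$ in place of $2T^2$. So $\cB(u)$ shares variables with at most $q^{3(4T^2+8)}\le\exp(q^{0.05})$ other such events. By Lemma~\ref{lem:LLL}(i), we may fix an outcome in which no $\cB(u)$ occurs.

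Consider a monochromatic pair that is disjoint from~$U$. It is not suspect, and we claim that it is ordinary and alive. If its vertices lie in the same round, this holds because it is not suspect. Otherwise, it holds because its later vertex~$u$ has $Z(u)\ge q/2$ and hence $\omega(u,c(u))>0$. Moreover, no two such pairs conflict. For pairs in different layers this follows from~\eqref{eq:safe}, and for pairs in the same layer the later one would be suspect.

Now recolour the vertices in~$U$ independently and uniformly with $q$ new colours. It suffices to avoid the events that a blocked pair inside~$U$ is monochromatic, and that both pairs of a conflict inside~$U$ are monochromatic. By the bounds in Lemma~\ref{lem:U}, the events involving a given vertex have total charge at most
\[
4\cdot\frac{2q^{0.996}}{q}+16\cdot\frac{q^{1.994}}{q^2}\le\frac12.
\]
Lemma~\ref{lem:LLL}(ii) completes the proof.
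\end{proof}

\section{Proof of Theorem~\ref{thm:exempt}}\label{sec:deduction}

By~\eqref{eq:AMR}, we may assume that $h$ is sufficiently large. Asymptotic notation in this section refers to $h\to\infty$ and is uniform in $\Delta\ge h$. Put
\[
K:=(\log h)^{1/3},\qquad q:=\lfloor h^{1/30}\rfloor,\qquad A:=10^{12},
\]
and define $T$ and $\kappa$ as in Section~\ref{sec:variations}. Let $Q$ be the least multiple of~$T$ that is at least $A\Delta^{4/3}/(Kq)$, and let $\Lambda_0:=q^{1/10}\sqrt Q$. As $\Lambda=K\Delta^{2/3}$ and $\Delta\ge q^{30}$, we have
\begin{equation}\label{eq:param}
\frac\Delta Q\le\frac K{q^9},\quad
\frac{\Delta^2}{\Lambda Q}\le\frac qA,\quad
\frac{\Lambda^2}Q\le\frac{K^3q}A,\quad
\frac{\Delta^2\Lambda}{Q^2}\le K^3q^2,\quad
\frac{\Delta^2}{Q^{3/2}}\le(Kq)^{3/2}.
\end{equation}
Call a $2$-set~$e$ of vertices \emph{heavy} if $\cod(e)>\Lambda$, and let $\theta(e):=\cod(e)^2/Q$. A \emph{square} is a $\Lambda$-thin $4$-cycle that is not in~$\cE$. We often use that $\sum_{v\ne u}\cod(uv)\le\Delta^2$ for all~$u$, and that every vertex lies in at most $\Delta^2\Lambda$ cycles of length~$4$ that are $\Lambda$-thin.

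\subsection{Bounding local interactions}
Split $[Q]$ into $T$ layers of equal size, and choose $\phi\colon V(G)\to[Q]$ uniformly at random. We list five kinds of bad events. For each kind, we show that the events involving any given vertex have total charge $o(1)$.

\smallskip\noindent\emph{Edges.} The first bad event is that an edge is monochromatic. The total charge is at most $4\Delta/Q=o(1)$.

\smallskip\noindent\emph{Long cycles.} Consider a cycle of length $2k\ge6$ in which no two vertices at distance~$2$ along the cycle form a heavy set. The bad event is that its colours alternate. A vertex lies in at most $\Delta^{2k-2}\Lambda$ such cycles, so the total charge is at most
\[
\sum_{k\ge3}4^k\Lambda(\Delta/Q)^{2k-2}=O(K^5q^4\Delta^{-2/3})=o(1).
\]

\smallskip\noindent\emph{Octahedra.} For an octahedron whose three equators are squares, the bad event is that all its diagonals are monochromatic. The total charge is at most $64\Delta^4/(hQ^3)\le64K^3q^3/h=o(1)$.

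\smallskip\noindent\emph{Clusters.} A \emph{chain} is a sequence of at least two disjoint non-heavy $2$-sets in which consecutive sets are completely joined. A \emph{cluster} is either a chain with at most four sets, or two chains with at most three sets each whose first sets share exactly one vertex and which are otherwise disjoint. For a cluster and a vertex~$z$ outside it that has a neighbour in it, the bad event is that all sets of the cluster are monochromatic and $\phi(z)$ is one of their colours.

A vertex lies in $O(\Delta^2\Lambda\cdot\Lambda^{2(m-2)})$ chains with $m\le4$ sets. So by~\eqref{eq:param}, the sum of $Q^{-m}$ over all clusters containing a given vertex, where $m$ is the number of sets in the cluster, is $O((K^3q^2)^2(K^3q)^2)$. The vertex~$z$ contributes a further factor $O(\Delta/Q)$, whether or not it is the given vertex. The total charge is therefore $O(K^{13}q^{-3})=o(1)$.

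\smallskip\noindent\emph{Large counts.} Each of the following families has a \emph{root} of one or two vertices, a collection of \emph{petals} of at most three further vertices, an event for each petal, and a number $\mu\ge q^{1/5}$.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F1} The root is a vertex~$u$. The petals are the vertices~$v$ for which $uv$ is heavy, with the event $\phi(v)=\phi(u)$. Here $\mu=q/A$.
\item\label{F2} The root is a vertex~$u$, and there is one family for each integer $j\ge0$ with $2^j\Lambda_0<\Lambda$. The petals are the $n_j(u)$ vertices~$v$ with $2^j\Lambda_0<\cod(uv)\le2^{j+1}\Lambda_0$, with the event $\phi(v)=\phi(u)$. Here $\mu=n_j(u)/Q+q^{1/5}$.
\item\label{F3} The root is a vertex~$u$. Each square with diagonals $uv$ and $yz$, where $\cod(uv)\le\Lambda_0$, gives a petal $\{v,y,z\}$, with the event that both diagonals are monochromatic. Here $\mu=q^{1.65}$.
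\item\label{F4} The root is a non-heavy $2$-set~$e$. The petals are the $2$-sets~$f$ such that $e$ and $f$ are the diagonals of a square, with the event that $f$ is monochromatic. Here $\mu=\theta(e)+q^{1/5}$.
\item\label{F5} The root and petals are as in~\ref{F4}, but the event also requires the colour of~$f$ to lie in the same layer as that of~$e$. Here $\mu=\theta(e)/T+q^{1/5}$.
\end{enumerate}
Given any monochromatic colouring of the root, the events of disjoint petals are independent, and their probabilities do not depend on the colour of the root. These probabilities sum to at most~$\mu$ over all petals. For~\ref{F3}, this holds because there are at most $\Delta^2\Lambda_0$ petals.

Let $k:=\lceil100\mu\rceil$. For any $k+1$ disjoint petals of a family, the bad event is that the root is monochromatic and the events of all these petals occur. To bound the charge at a vertex, first choose a family and one petal so that the vertex lies in the root or in this petal. By~\eqref{eq:param}, the probabilities that the root is monochromatic and this petal occurs sum to at most $q^3$ over all such choices. The other $k$ petals contribute a factor of at most $(8\mu)^k/k!\le2^{-k}$. So the total charge is at most $16q^32^{-q^{1/5}}=o(1)$.

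\smallskip
By Lemma~\ref{lem:LLL}(ii), we may fix~$\phi$ so that no bad event occurs. In particular, $\phi$ is proper, and in each family with a monochromatic root at most $101\mu$ disjoint petals occur.

\subsection{The pair system}
The classes of our system are the colour classes of~$\phi$, with the layers of their colours. The forbidden pairs are the monochromatic heavy $2$-sets. Whenever both diagonals of a square are monochromatic, they are ordinary pairs and form a conflict. An ordinary pair~$e$ is light if $\cod(e)\le\Lambda_0$, and medium otherwise.

\begin{lemma}\label{lem:bounded}
This pair system is $q$-bounded.
\end{lemma}
\begin{proof}
Condition~\ref{P1} follows from~\ref{F1}, and \ref{P5} holds because no bad event for an octahedron occurs.

Towards~\ref{P6}, we show by induction that the pairs of a path $e_1,\dots,e_m$ in~$\cC$ with $m\le5$ have distinct colours. For $m\le2$ this is clear. For $m\ge3$, the pairs $e_1,\dots,e_{m-1}$ have distinct colours and so form a cluster. If $e_m$ had the colour of some~$e_i$ with $i<m$, then a vertex of $e_m\setminus e_i$ would give a bad event for this cluster.

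This proves~\ref{P6} when $g=g'$. Now let $g\ne g'$ both contain~$u$. Suppose there are paths $g=g_0,\dots,g_i$ and $g'=g'_0,\dots,g'_j$ with $i,j\in\{1,2\}$ such that $g_i$ and $g'_j$ have the same colour, and choose them with $i+j$ minimal. We have $g_i\ne g'_j$, as otherwise $g$ and $g'$ would be pairs of the same colour at distance at most~$4$. Let $z\in g'_j\setminus g_i$. If $j=1$, then $z$ is adjacent to~$u$ and gives a bad event for the cluster $g_0,\dots,g_i$. If $j=2$, then by minimality the chains $g_0,\dots,g_i$ and $g'_0,g'_1$ form a cluster which does not contain~$z$, and $z$ again gives a bad event. Hence \ref{P6} holds.

In particular, the conflicts at a vertex have disjoint other pairs. So \ref{F4} gives $d(e)\le101(\theta(e)+q^{1/5})$ for all ordinary~$e$. A light pair has $\theta(e)\le q^{1/5}$, and hence $d(e)\le202q^{1/5}$. Choosing one conflict for each light pair containing~$u$ gives disjoint petals in~\ref{F3}, so there are at most $101q^{1.65}$ such pairs. This proves~\ref{P2}.

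For a medium pair~$e$, put $\xi(e):=\cod(e)/\Lambda\le1$. Then $d(e)\le202\theta(e)$ and $\theta(e)\le\xi(e)^2K^3q/A$. As $K$ is large and $K^3\le31\log q$,
\[
B(e)\le\xi(e)\,q\,\bigl(404K^3/A+15\sqrt{K^3/A}\bigr)\le\xi(e)\,\kappa q.
\]
By \ref{F2} and~\eqref{eq:param}, the medium pairs containing~$u$ satisfy
\[
\sum_e\xi(e)\le\sum_j101\Bigl(\frac{n_j(u)}Q+q^{1/5}\Bigr)\frac{2^{j+1}\Lambda_0}{\Lambda}\le\frac{202\Delta^2}{\Lambda Q}+404q^{1/5}\le q.
\]
This proves~\ref{P3}.

Finally, since $B(e)\ge\sqrt q$, at most $\kappa q^{3/2}$ medium pairs contain~$u$, and their values $\theta(e)$ sum to at most $K^3q^2$. By \ref{P2} and~\ref{F5}, the number of conflicts at~$u$ inside a layer is at most
\[
q^{1.9}+101\bigl(K^3q^2/T+\kappa q^{1.7}\bigr)\le q^{1.99},
\]
which is~\ref{P4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exempt}]
Let $c$ be the colouring given by Theorem~\ref{thm:pairs} and Lemma~\ref{lem:bounded}, and give each vertex~$v$ the colour $(\phi(v),c(v))$. This colouring is proper and uses at most $2qQ\le4A\Delta^{4/3}/K$ colours.

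Consider a two-coloured cycle. Any two vertices at distance~$2$ along it agree under both $\phi$ and~$c$. They do not form a heavy set, since this would be a forbidden pair that is monochromatic under~$c$. By the choice of~$\phi$, the cycle therefore has length~$4$, and it is $\Lambda$-thin. It is not a square, since its diagonals would then form a conflict whose pairs are both monochromatic under~$c$. So it belongs to~$\cE$.
\end{proof}

\section{Concluding remarks}

We have shown that the lower bound of Alon, McDiarmid and Reed has the correct order for graphs with few thin octahedra. Two questions remain.

\begin{itemize}
\item Is $A(\Delta)=O(\Delta^{4/3}/(\log\Delta)^{1/3})$? The colourings in Corollary~\ref{cor:all} fail to be acyclic only on $4$-cycles with more than $\Delta^{2/3-\eps}$ common neighbours. Such cycles can create triangles in the conflict graph, and then the proof of Lemma~\ref{lem:martingale} breaks down.
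\item Does the bound in Theorem~\ref{thm:simple} also hold for acyclic colourings from lists? Our proof relies on the set of colours being a product.
\end{itemize}

\end{document}
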